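\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Zero mass Schr\"odinger-Bopp-Podolsky system]
{On the zero mass Schr\"odinger-Bopp-Podolsky system:\\
sharp range of exponents and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

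\begin{abstract}
We study the system
\[
\begin{cases}
-\Delta u+q^2\phi u=|u|^{p-2}u\\
-\Delta\phi+a^2\Delta^2\phi=4\pi u^2
\end{cases}
\]
in $\RT$, which is known to be solvable for $p\in(3,6)$. We prove that it has
infinitely many radial solutions of finite energy for all $a>0$, $q\ne0$ and
$p\in(12/5,6)$. The exponent $12/5$ is sharp: for $p\in(2,12/5]$ and large $|q|$
there is only the trivial solution. For $p\le 18/7$ the energy functional is not
defined even on the radial energy space, and our solutions come from a topological
shooting argument. This argument also covers $a=0$, and so it solves the zero mass
Schr\"odinger-Poisson system for $12/5<p\le18/7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the electrodynamics of Bopp \cite{B40} and Podolsky \cite{P42}, the operator
$-\Delta$ of the Poisson equation is replaced by $-\Delta+a^2\Delta^2$, with $a>0$.
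A point charge then generates the bounded potential
\[
\K_a(x):=\frac{1-e^{-|x|/a}}{|x|},
\]
which has finite energy and is close to the Coulomb potential $\K_0(x):=1/|x|$ for
$|x|\gg a$. Standing waves of a Schr\"odinger field coupled with this theory were
first studied by d'Avenia and Siciliano \cite{DS19}. When their frequency vanishes
one obtains the \emph{zero mass} system
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
-\Delta u+q^2\phi u=|u|^{p-2}u,\\
-\Delta\phi+a^2\Delta^2\phi=4\pi u^2,
\end{cases}\quad\text{in }\RT.
\end{equation}

For $a=0$ this is the zero mass Schr\"odinger-Poisson system. Ruiz \cite{R10} proved
that its radial energy space embeds into $L^p(\RT)$ for $p\in(18/7,6]$ but not for
$p<18/7$, and he found a positive solution for $p\in(18/7,3)$. The embedding also
fails at $p=18/7$ \cite{MMV16}. Infinitely many radial solutions were obtained by
Ianni and Ruiz \cite{IR12} for $p\in(3,6)$ and by Mercuri and Perera \cite{MP} for
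$p\in(18/7,3)$, while $p=3$ gives an eigenvalue problem \cite{IR12}; see \cite{Pe26}
for a recent account. Below $6$, the Pohozaev identity excludes only $p\le12/5$
\cite[Proposition 5.6]{MMV16}. We know of no existence result in the gap
$12/5<p\le18/7$.

For $a>0$, Caponio, d'Avenia, Pomponio, Siciliano and Yang \cite{CDPSY} built the
functional framework and found one nontrivial solution for each $q\ne0$ and
$p\in(3,6)$. They point to the lack of homogeneity of $\K_a$ as the obstacle to
smaller exponents. Later, Pomponio and Yang \cite{PY} obtained ground states for
$p\in(4,6)$, and nonexistence for $p\ge6$, for $p<12/7$ and, among radial functions,
for $p\le2$. Huang and Wang \cite{HW} added a Sobolev critical term, again with
$p\in(3,6)$. As far as we know, the range $2<p\le3$ has remained open.

Our statements use the following setting, taken from \cite{CDPSY,R10}. For $a\ge0$ put
\[
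\phi_u:=\K_a*u^2,\qquad V(u):=\int_\RT\phi_uu^2dx,\qquad
\E:=\{u\in D^{1,2}(\RT):V(u)<+\infty\},
\]
with norm $\|u\|_\E^2:=\|\nabla u\|_2^2+V(u)^{1/2}$, and let $\E_r$ be the radial
subspace. A \emph{weak solution} of \eqref{P} is a function $u\in\E$ such that, for
every $\varphi\in\E$, we have $|u|^{p-1}\varphi\in L^1(\RT)$ and
\begin{equation}\label{weak}
\int_\RT\nabla u\cdot\nabla\varphi\,dx+q^2\int_\RT\phi_uu\varphi\,dx
=\int_\RT|u|^{p-2}u\varphi\,dx .
\end{equation}
In particular, weak solutions belong to $L^p(\RT)$. Our main result is the following.

\begin{thm}\label{T1}
Let $a>0$, $q\ne0$ and $p\in(12/5,6)$. Then \eqref{P} has infinitely many weak
solutions in $\E_r$.
\end{thm}

At and below the exponent $18/7$ we have more precise information, which includes the
Schr\"odinger-Poisson case.

\begin{thm}\label{T2}
Let $a\ge0$ and $q\neq0$.
\begin{enumerate}
\item[(i)] If $p\in(12/5,18/7)$, then \eqref{P} has a sequence of positive weak
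solutions $u_n\in\E_r$ with $\|u_n\|_\infty\to0$.
\item[(ii)] If $p=18/7$, then for every large integer $n$ system \eqref{P} has a
weak solution in $\E_r$ with exactly $n$ zeros as a function of $r=|x|$.
\end{enumerate}
\end{thm}

The range in Theorem \ref{T1} cannot be enlarged, even if nonradial solutions are allowed.

\begin{thm}\label{T3}
Let $p\in(2,12/5]$. There is $C_p>0$ such that, if $a>0$ and
$q^2a^{4(p-3)/(p-2)}>C_p$, the only weak solution of \eqref{P} in $\E$ is $u=0$.
\end{thm}

Thus, for $a>0$ and $p\in(2,6)$, \emph{system \eqref{P} has a nontrivial solution for
every $q\ne0$ if and only if $p>12/5$.} We do not discuss small $|q|$ when $p\le12/5$.

For $p>18/7$ the proof is variational. It uses a theorem of Kajikiya \cite{K05} when
$p<3$, and the scaling variable of Jeanjean \cite{J97} and Hirata, Ikoma and Tanaka
\cite{HIT}, also employed in \cite{HW}, when $p\ge3$. At $p=3$ it is precisely the
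lack of homogeneity that gives compactness.

Most of the work goes into Theorem \ref{T2}. We shoot from the origin with two
parameters and treat the potential as a fixed point. In case (i) we follow solutions
which oscillate rapidly around $(q^2\phi)^{1/(p-2)}$, and we count their oscillations.
The condition $p<18/7$ forces a fixed fraction of the energy into the region where
these oscillations stay away from $u=0$. The condition $p>12/5$, which says that
$-\Delta\phi=\phi^{2/(p-2)}$ is subcritical, bounds the energy of that region. In
case (ii) the solutions consist of a sign-changing core and one distant spherical
layer, held in equilibrium by the charge of the core.

Several ingredients have predecessors. Shooting with a count of zeros is classical, see
\cite{MTW}. Rapidly oscillating radial solutions were studied by Felmer and
Mart\'inez \cite{FM} for a prescribed potential. Spherical layers were found by
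D'Aprile and Wei \cite{DW} and Ruiz \cite{R05} for the Schr\"odinger-Poisson system
with positive mass and $p<18/7$. The function $J$ of Section \ref{S6} is a generalized
Pohozaev function in the sense of \cite{SW}.

The plan is the following. Section \ref{S2} collects the facts about $\E$ that we
need, and Section \ref{S3} treats $p>18/7$. The shooting framework is set up in
Section \ref{S4} and applied in Sections \ref{S5} and \ref{S6}. Theorem \ref{T3} is
proved in Section \ref{S7}.

These conventions are in force throughout:
\begin{itemize}
\item $m:=1/(p-2)$, so that $mp=2m+1$;
\item radial functions are regarded as functions of $r=|x|$, and integrals without
limits are over $\RT$;
\item $B_R$ is the ball of radius $R$ centered at $0$, and $t_+:=\max\{t,0\}$;
\item $c,C$ are positive constants which may change at each occurrence.
\end{itemize}

\section{The functional setting}\label{S2}

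We use the following results of \cite[Theorems 1.1 and 1.3, Propositions 3.4, 4.1,
4.2 and 5.2]{CDPSY}. Item (i) holds for $a=0$ as well \cite{R10,MMV16}.

\begin{prop}\label{known}
Let $a>0$.
\begin{enumerate}
\item[(i)] $\E$ is a uniformly convex Banach space in which $C_c^\infty(\RT)$ is
dense, $V^{1/4}$ is a norm, and $\int\phi_u|u\varphi|\le V(u)^{3/4}V(\varphi)^{1/4}$.
\item[(ii)] $\phi_u\in L^6(\RT)\cap L^\infty(\RT)$ for every $u\in\E$.
\item[(iii)] If $p\in(18/7,6)$, then $\E_r$ embeds compactly into $L^p(\RT)$, and
\[
I(u):=\Psi(u)-\frac1p\|u\|_p^p,\qquad
\Psi(u):=\frac12\|\nabla u\|_2^2+\frac{q^2}4V(u)
\]
are of class $C^1$ on $\E_r$.
\end{enumerate}
\end{prop}

\begin{rem}
We do not use \cite[Proposition 4.4]{CDPSY}, which asserts that
$\|u\|_3^3\le CV(u)^{1/2}\|\nabla u\|_2$ and would contradict Theorem \ref{T1} for
$p=3$ and large $|q|$. That inequality fails for $a>0$. Indeed
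$V(u)\le\|u\|_2^4/a$, so for $u(\cdot/\lambda)$ with $\lambda\to0$ its left side is of
order $\lambda^3$ and its right side is $O(\lambda^{7/2})$. The facts in Proposition
\ref{known} do not depend on it.
\end{rem}

If $a>0$, the substitution $u(x)=a^{-2m}\tilde u(x/a)$ replaces $(a,q^2)$ by
$(1,q^2a^{4(p-3)/(p-2)})$. Accordingly, we take $a=1$ in the next lemma and in
Sections \ref{S3} and \ref{S7}, where we also write
\[
W(u):=\iint e^{-|x-y|}u^2(x)u^2(y)\,dx\,dy .
\]

\begin{lem}\label{shell}
Let $p\in(18/7,6)$. For $u\in\E_r$ and $\varphi\in\E$,
\begin{equation}\label{tail}
\int_{|x|>1}|u|^{p-1}|\varphi|\,dx\le
C\big(V(u)^{1/4}\|\nabla u\|_2\big)^{\frac{p-2}2}V(u)^{1/4}V(\varphi)^{1/4}.
\end{equation}
Moreover, the critical points of $I$ on $\E_r$ are weak solutions.
\end{lem}

\begin{proof}
We use dyadic shells, as is done for $a=0$ in \cite{MMV16,Pe26}. Let $R\ge1$. Since
$\K_1\ge c/R$ on $B_{4R}$, we have
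$\|\varphi\|_{L^2(B_{2R})}\le CR^{1/4}V(\varphi)^{1/4}$. The one-dimensional Sobolev
inequality and Hardy's inequality give
\[
\sup_{[R,2R]}u^2\le CR^{-2}\|u\|_{L^2(B_{2R})}\|\nabla u\|_2
\le CR^{-7/4}V(u)^{1/4}\|\nabla u\|_2 .
\]
So the shell $R<|x|<2R$ contributes at most $R^{\frac12-\frac78(p-2)}$ times the right
side of \eqref{tail}. The exponent is negative, and we can sum over $R=2^j$.

By averaging over rotations, a critical point satisfies \eqref{weak} for all
$\varphi\in C_c^\infty(\RT)$. By \eqref{tail} and the Sobolev inequality, both sides of
\eqref{weak} are continuous in $\varphi\in\E$.
\end{proof}

\begin{lem}\label{classical}
Let $a\ge0$ and $p>2$. If $u\in\E\cap C^2(\RT)$ solves
$-\Delta u+q^2\phi_uu=|u|^{p-2}u$ and has constant sign outside a ball, then it is a
weak solution.
\end{lem}

\begin{proof}
For $\varphi\in C_c^\infty(\RT)$, test the equation with $|\varphi|$ and use the
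Sobolev inequality inside the ball. This gives
$\int|u|^{p-1}|\varphi|\le C\|\varphi\|_\E$. By density and Fatou's lemma, this bound
and \eqref{weak} extend to all $\varphi\in\E$.
\end{proof}

\section{The existence result for $18/7<p<6$}\label{S3}

\begin{lem}\label{PS}
Let $\{u_n\}\subset\E_r$ and $\{t_n\}\subset\R$ be bounded, with
$\Psi'(u_n)-t_n|u_n|^{p-2}u_n\to0$ in $\E_r^*$. Then $\{u_n\}$ has a convergent
subsequence.
\end{lem}

\begin{proof}
Along a subsequence, $u_n\rightharpoonup u$ in $\E_r$ and $u_n\to u$ in $L^p(\RT)$.
Hence $\Psi'(u_n)[u-u_n]\to0$, and convexity gives $\limsup\Psi(u_n)\le\Psi(u)$. Both
terms of $\Psi$ are weakly lower semicontinuous, so each of them converges. Thus
$\|u_n\|_\E\to\|u\|_\E$, and uniform convexity applies.
\end{proof}

For each $k$ we fix a $k$-dimensional space of radial test functions, with closed unit
ball $\mathbb B_k$.

\begin{prop}\label{small}
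If $p\in(18/7,3)$, then $I$ has nonzero critical points converging to $0$ in $\E_r$.
\end{prop}

\begin{proof}
We recall \cite[Theorem 1]{K05}. Let $f$ be an even $C^1$ functional on an infinite
dimensional Banach space, bounded below, with $f(0)=0$ and satisfying the Palais-Smale
condition. If, for each $k$, $f$ has negative supremum on some closed symmetric set of
genus at least $k$, then $f$ has nonzero critical points converging to $0$.

Take $f(u):=\Psi(u)-\frac1p\theta(\|u\|_p^p)$, where $\theta\in C^1(\R)$ is bounded and
$\theta(t)=t$ on $[0,1]$. It is coercive and bounded below, so Lemma \ref{PS} gives the
Palais-Smale condition. Since $\K_1\le\K_0$, for $\xi\in\partial\mathbb B_k$ and small
$t>0$ we have $f(t^2\xi(t\,\cdot))\le Ct^3-ct^{2p-3}<0$. Finally, $f=I$ near $0$.
\end{proof}

\begin{prop}\label{large}
If $p\in[3,6)$, then $I$ has arbitrarily large critical values on $\E_r$.
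\end{prop}

\begin{proof}
Given $L>0$, choose $\varrho$ such that $\Psi\ge L+1$ on the sphere $\|u\|_\E=\varrho$.
Let $\{\eta_j\}_{j\ge1}$ be dense in $L^{p'}(\RT)$. By the compact embedding, there is
$k$ such that $I\ge L$ on
\[
Z:=\Big\{u\in\E_r:\|u\|_\E=\varrho,\ \int u\eta_j=0\text{ for }j<k\Big\}.
\]
Put $\gamma_0(\xi):=t^{5/2}\xi(t\,\cdot)$. Since $V(u)\le\|u\|_2^4$, on
$\partial\mathbb B_k$ we have $I(\gamma_0)\le Ct^4-ct^{5p/2-3}$. Fix $t$ so large that
$I(\gamma_0)<0$ and $\|\gamma_0\|_\E>\varrho$ there.

The functional
\[
\tilde I(s,u):=I(e^{2s}u(e^s\cdot))=\frac{e^{3s}}2\|\nabla u\|_2^2
+\frac{q^2e^{3s}}4\int(\K_{e^s}*u^2)u^2-\frac{e^{(2p-3)s}}p\|u\|_p^p
\]
is $C^1$ on $\R\times\E_r$, because the first two $s$-derivatives of $\K_{e^s}$ are
bounded by $C\K_1$, locally uniformly in $s$. Let $\Gamma$ be the set of continuous
maps $(s,\gamma):\mathbb B_k\to\R\times\E_r$, with $s$ even and $\gamma$ odd, which
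equal $(0,\gamma_0)$ on $\partial\mathbb B_k$. Set $c_*:=\inf_\Gamma\max\tilde I$.
The infimum does not change if we require $s\equiv0$. By the Borsuk-Ulam theorem each
$\gamma(\mathbb B_k)$ meets $Z$, so $c_*\ge L$.

As in \cite{HIT}, apply the quantitative deformation lemma, equivariant under
$(s,u)\mapsto(s,-u)$, near the images of almost optimal maps $(0,\gamma)$. We get
$(s_n,v_n)$ with $s_n\to0$, $\tilde I(s_n,v_n)\to c_*$ and $\tilde I'(s_n,v_n)\to0$.
Then $u_n:=e^{2s_n}v_n(e^{s_n}\cdot)$ is a Palais-Smale sequence for $I$ at level
$c_*$, with $\partial_s\tilde I(0,u_n)\to0$. Hence
\[
(2p-3)I(u_n)-\partial_s\tilde I(0,u_n)
=(p-3)\Big(\|\nabla u_n\|_2^2+\frac{q^2}2V(u_n)\Big)+\frac{q^2}4W(u_n)
\]
is bounded. If $p>3$, this bounds $\{u_n\}$. If $p=3$, it bounds $W(u_n)$ and so
$\|u_n\|_{L^2(B_1)}$. Then H\"older's inequality on $B_1$ and \eqref{tail} give
\[
\|u_n\|_3^3\le C\|\nabla u_n\|_2^{3/2}+CV(u_n)^{5/8}\|\nabla u_n\|_2^{1/2}
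\le C\big(1+\Psi(u_n)^{7/8}\big).
\]
As $I(u_n)$ is bounded, $\{u_n\}$ is again bounded. By Lemma \ref{PS}, $c_*$ is a
critical value.
\end{proof}

\section{The shooting framework}\label{S4}

In Sections \ref{S4}--\ref{S6} we fix $a\ge0$, $q\ne0$ and $p\in(12/5,18/7]$, that is,
$7/4\le m<5/2$. For $\eps>0$ define $\omega$ and $\delta$ by
\[
4\pi q^2\omega^{2m-2}=\eps^2,\qquad\delta:=a\eps\sqrt\omega .
\]
Then $\omega\to0$ and $\delta/\eps\to0$ as $\eps\to0$. A change of variables shows
that, if
\begin{equation}\label{resc}
-\eps^2\Delta u+\phi u=|u|^{p-2}u,\qquad\phi=\frac1{4\pi}\K_\delta*u^2,
\end{equation}
then $\omega^mu(\eps\sqrt\omega\,x)$ solves \eqref{P}. So $\eps$ is a free parameter.

Let $Y_\delta(x):=e^{-|x|/\delta}/(4\pi\delta^2|x|)$, and let $Y_0$ be the Dirac mass.
This kernel has total mass one, inverts $1-\delta^2\Delta$, and satisfies
$\K_\delta=\K_0*Y_\delta$. For a bounded radial $\sigma\ge0$, put $h:=Y_\delta*\sigma$
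and $T(r):=1-\int_0^rsh\,ds$. Newton's theorem gives
\begin{equation}\label{newton}
T(\infty)=0\quad\Longrightarrow\quad
\frac1r\int_0^rT\,ds=\frac1r\int_0^rs^2h\,ds+\int_r^\infty sh\,ds
=\frac1{4\pi}\K_\delta*\sigma .
\end{equation}

For $\Lambda>0$ let $X_\Lambda$ be the set of the functions
\[
\phi(r)=\frac1r\int_0^r\tau\,ds,\quad\phi(0)=1,\qquad
\tau:[0,\infty)\to[0,1]\text{ nonincreasing},\quad\tau(r)\ge1-\Lambda r^2 .
\]
It is convex and compact for locally uniform convergence, and convergence in
$X_\Lambda$ implies a.e.\ convergence of $\tau=(r\phi)'$. Its elements satisfy
\begin{equation}\label{X}
0<\phi\le1,\qquad r\phi\text{ is nondecreasing},\qquad
0\le-r\phi'=\phi-\tau\le\min\{\phi,\Lambda r^2\}.
\end{equation}
We shall often use the function $\chi:=-r\phi'-\phi/2=\phi/2-\tau$.

For $\phi\in X_\Lambda$ and $\alpha\ge0$ consider
\begin{equation}\label{ivp}
\eps^2\Big(u''+\frac2ru'\Big)=\phi u-|u|^{p-2}u,\qquad u(0)=\alpha,\quad u'(0)=0 .
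\end{equation}
Let $b_n\in(0,\infty]$ be the $n$-th zero of $u$, with $b_n:=\infty$ if $\alpha=0$ or if
there are fewer than $n$ zeros. Set
\[
F(y):=\frac{|y|^p}p-\frac{y^2}2,\qquad F_0:=-F(1)=\frac12-\frac1p,\qquad M:=(p/2)^m,
\]
and note that
\begin{equation}\label{H}
H:=\frac{\eps^2}2u'^2-\frac12\phi u^2+\frac1p|u|^p\quad\text{satisfies}\quad
H'=-\frac{2\eps^2}ru'^2-\frac12\phi'u^2 .
\end{equation}

\begin{lem}\label{ode}
The solution of \eqref{ivp} is global and $|u|\le\max\{\alpha,M\}$. Both
$u\in C^1_{\rm loc}$ and $b_n\in(0,\infty]$ depend continuously on $(\alpha,\eps,\phi)$.
\end{lem}

\begin{proof}
If $|u(r)|=\max_{[0,r]}|u|$, then \eqref{H} gives
$H(r)\le F(\alpha)+\frac12(1-\phi(r))u(r)^2$. So $F(u(r))\le F(\alpha)$, which is the
bound. Continuous dependence of $u$ is standard. For $\alpha>0$ all zeros are simple,
while as $\alpha\to0$ the function $u/\alpha$ approaches the positive solution of the
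linearized problem. This gives the continuity of $b_n$.
\end{proof}

We need the following classical fact \cite{F31,MTW}:
\begin{equation}\label{EF}
\parbox{0.8\textwidth}{for $1<s<5$, the radial solution of $\Delta w+|w|^{s-1}w=0$ in
$\RT$ with $w(0)=1$ has infinitely many zeros.}
\end{equation}
Our topological tool is a variant of the Poincar\'e-Miranda theorem.

\begin{lem}\label{top}
Let $Q:=[0,\bar\alpha]\times[t_1,t_0]$, let $\cT:Q\times X_\Lambda\to X_\Lambda$ be
continuous, and let $\Sigma:=\{(\alpha,t,\phi):\cT(\alpha,t,\phi)=\phi\}$. Assume that
\begin{itemize}
\item $f_1:\Sigma\to\R$ is continuous, $f_1\le0$ where $\alpha=0$, and $f_1\ge0$ where
$\alpha=\bar\alpha$;
\item $f_2:\{f_1=0\}\to\R$ is continuous, $f_2\le0$ where $t=t_1$, and $f_2\ge0$ where
$t=t_0$.
\end{itemize}
Then $f_1$ and $f_2$ have a common zero.
\end{lem}

\begin{proof}
Extend $f_1,f_2$ continuously to $Q\times X_\Lambda$, and let $\pi$ be the nearest
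point projection onto $Q$. By the Schauder-Tychonoff theorem, the map
$(\pi(\alpha-f_1,t-f_2),\cT)$ has a fixed point, which lies in $\Sigma$. At this point
the first assumption forces $f_1=0$, and then the second forces $f_2=0$.
\end{proof}

\section{The existence result for $12/5<p<18/7$}\label{S5}

Here $\Lambda:=M^2$, $\alpha\in[0,1]$ and $b:=b_1$. We cut the charge at the first
zero of $u$, and define
\[
h:=Y_\delta*(u^2\one_{[0,b)}),\qquad T(r):=1-\int_0^rsh\,ds,\qquad
\cT(\alpha,\eps,\phi)(r):=\frac1r\int_0^rT_+\,ds .
\]
By Lemma \ref{ode}, $0\le h\le M^2$ and $\cT$ is a continuous map into $X_\Lambda$. Let
$\Sigma$ be the set of triples with $\cT(\alpha,\eps,\phi)=\phi$. If
$\rho\in[1/M,\infty]$ denotes the first zero of $T$, then on $\Sigma$
\[
(r\phi)'=T_+,\qquad-\Delta\phi=h\one_{[0,\rho)} .
\]
By \eqref{newton}, a point of $\Sigma$ with $b=\infty$ and $T(\infty)=0$ gives a
positive solution of \eqref{resc}. Unless otherwise stated, the constants of this
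section depend only on $p$.

\begin{lem}\label{pot}
On $\Sigma$ we have $|\phi'|\le C\phi^2$, $|\Delta\phi^m|\le C$ and, with
$g:=\phi^{-m-1/2}|\Delta\phi^m|$,
\begin{equation}\label{forcing}
\int_r^\infty s\phi^{-1/2}|\Delta\phi^m|\,ds\le C\phi(r)^{m-1/2},\qquad
\int_0^\infty g\,ds\le C .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{X}, $\phi\ge c/(1+r)$ and $|\phi'|\le\min\{\phi/r,\Lambda r\}$. This gives
the first two bounds. Moreover
\[
s\phi^{-1/2}|\Delta\phi^m|\le C\phi^{m-3/2}\big(-(T_+)'-\phi'\big).
\]
Since $m>3/2$ and $T_+\le\phi$, the first inequality in \eqref{forcing} follows. It
implies $\int_R^{2R}g\le CR^{-1}\phi(R)^{-1/2}\le CR^{-1/2}$ for $R\ge1$, while $g$ is
bounded on $[0,1]$.
\end{proof}

For $\alpha>0$ we introduce on $[0,b)$ the normalized amplitude and energy
\[
y:=u\phi^{-m},\qquad\cH:=\frac{\eps^2y'^2}{2\phi}+F(y)\ge-F_0 .
\]
From \eqref{ivp} we obtain
\begin{equation}\label{cH}
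\cH'=-\frac{\eps^2y'^2}\phi\Big(\frac2r+\big(2m+\tfrac12\big)\frac{\phi'}\phi\Big)
-\eps^2\frac{\Delta\phi^m}{\phi^{m+1}}\,yy' .
\end{equation}
Wherever $\cH\le1$, the last term is at most $C\eps g$ in absolute value.

To count the oscillations of $y$ around $1$, put $\xi:=r(u-\phi^m)=r\phi^m(y-1)$ and
\[
\cN:=\Big(\frac{\eps^2\xi'^2}{2\phi}+r^2\phi^{2m}\big(F(y)+F_0\big)\Big)^{1/2}.
\]
The function $\xi$ solves
\begin{equation}\label{xi}
\eps^2\xi''=-r\phi^{m+1}F'(y)-\eps^2r\Delta\phi^m .
\end{equation}

\begin{lem}\label{simple}
There are $L>0$ and $\bar\alpha\in(0,1)$ such that, at every point of $\Sigma$ with
$0<\alpha\le\bar\alpha$ and $\eps$ small,
\[
0<y\le\tfrac12\ \text{ on }[0,L\eps],\qquad
\cN\ge\eps\phi^{m-1/2}\ \text{ on }[L\eps,b).
\]
\end{lem}

\begin{proof}
Let $z:=-r\phi'/\phi\in[0,1]$ and $D:=\cN/(r\phi^m)$. By \eqref{xi},
\[
(\cN^2)'=\frac zr\frac{\eps^2\xi'^2}{2\phi}
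+r\phi^{2m}(1-mz)\big[2(F(y)+F_0)-(y-1)F'(y)\big]
-\frac{\eps^2r\xi'\Delta\phi^m}\phi .
\]
The bracket vanishes to third order at $y=1$. So, for all $y\ge0$, its absolute value
is at most $C(F(y)+F_0)^{3/2}\le CD^3$. Hence, where $\cN>0$,
\begin{equation}\label{Nprime}
\cN'\ge-C\frac Dr\cN-C\eps r\phi^{-1/2}|\Delta\phi^m| .
\end{equation}
Let $K>1$, to be fixed below. Choose $L\ge4K$ with $L(F(\frac12)+F_0)^{1/2}\ge2K$, set
$\bar\alpha:=e^{-L}/4$, and take $\eps$ so small that $\phi^m\ge1/2$ on $[0,L\eps]$.
While $u>0$ we have $u\le\alpha\sinh(r/\eps)/(r/\eps)$. Thus on $[0,L\eps]$ we get
$y\le1/2$, and $u$ is increasing there. In particular the ratio
\[
\kappa:=\frac{\cN}{\eps\phi^{m-1/2}}=\frac{r\sqrt\phi\,D}\eps
\]
satisfies $\kappa(L\eps)\ge K$.

If $\kappa<1$ somewhere in $[L\eps,b)$, there is an interval $[r_1,r_2]\subset[L\eps,b)$
on which $1\le\kappa\le K$, with $\kappa(r_1)=K$ and $\kappa(r_2)=1$. Since
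$r\phi\ge L\eps/2$ there,
\[
\int_{r_1}^{r_2}\frac Dr\,dr\le K\eps\int_{L\eps}^\infty r^{-3/2}(r\phi)^{-1/2}dr
\le\frac{4K}L\le1 .
\]
By \eqref{Nprime}, \eqref{forcing} and Gronwall's lemma,
\[
\cN(r_1)\le C\big(\cN(r_2)+\eps\phi(r_1)^{m-1/2}\big)\le C_1\eps\phi(r_1)^{m-1/2},
\]
with $C_1$ independent of $K$. This is impossible once we fix $K>C_1$.
\end{proof}

From now on we restrict $\Sigma$ to $\alpha\in[0,\bar\alpha]$ and small $\eps$. For
$\alpha>0$ let $N$ be the number of zeros of $\xi$ in $(0,b)$. By Lemma \ref{simple}
these zeros are simple and larger than $L\eps$, and $\xi(b)<0$ if $b<\infty$. On
$\Sigma$, the function $\xi$ varies continuously in $C^1_{\rm loc}(0,\infty)$. Therefore
\begin{equation}\label{Nconst}
N\text{ is finite and locally constant on }\Sigma\cap\{b<\infty\}.
\end{equation}

\begin{lem}\label{many}
Let $R>0$. Along any sequence in $\Sigma$ with $\eps\to0$ and $\phi(R)\le3/4$, we have
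$N\to\infty$.
\end{lem}

\begin{proof}
Here the constants may depend on $R$. Since $T(R)\le\phi(R)$, we have
$\int_0^Rsh\,ds\ge1/4$. As $\delta\to0$ and $|u|\le M$, this gives
$\int_0^{\min\{R,b\}}su^2ds\ge1/4+o(1)$. So, for some fixed $\eta>0$, the set
$\{r\in[\eta,R]:r<b,\ u(r)\ge\eta\}$ has measure at least $\eta$.

Suppose that $N$ is bounded along a subsequence. Then we can pick a point $r_0$ in this
set whose distance from $b$ and from the zeros of $\xi$ is bounded below. Write
$r=r_0+\eps t/\sqrt{\phi(r_0)}$. By \eqref{H}, $\eps u'$ is bounded. So, along a further
subsequence, $y$ converges locally uniformly in $t$ to a solution $w\ge0$ of
$w''=w-w^{p-1}$ on $\R$, with $w(0)>0$ and such that $w-1$ does not change sign. The
homoclinic and the nonconstant periodic solutions all cross $1$. Hence $w\equiv1$.

By Lemma \ref{simple}, $\cN(r_0)\ge c\eps$. So, by \eqref{xi}, the function
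$\tilde\xi(t):=\xi(r)/\cN(r_0)$ satisfies, locally uniformly,
\[
\tilde\xi''=-(p-2+o(1))\tilde\xi+O(\eps),\qquad
\tilde\xi'(0)^2+(p-2+o(1))\tilde\xi(0)^2=2 .
\]
A subsequence converges to a nontrivial solution of $\tilde\xi''+(p-2)\tilde\xi=0$,
which changes sign. This contradicts the choice of $r_0$.
\end{proof}

\begin{lem}\label{thick}
There is $R_0$ such that $T(R_0)<0$, and hence $\phi(r)\le R_0/r$, at every point of
$\Sigma$ with $\alpha=\bar\alpha$ and $\eps$ small.
\end{lem}

\begin{proof}
Let $R_0$ be the first zero of the function in \eqref{EF} with $s=2m<5$, and take a
sequence with $\alpha=\bar\alpha$ and $\eps\to0$. Then $u(\eps\,\cdot)$ tends in
$C^1_{\rm loc}$ to the radial solution of $\Delta w=w-|w|^{p-2}w$ with
$w(0)=\bar\alpha$. Its energy $w'^2/2+F(w)$ is negative and has derivative $-2w'^2/r$.
This energy tends to $-F_0$: otherwise the translates of $w$ would approach a
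nonconstant periodic orbit of $w''=w-w^{p-1}$, and $\int_1^\infty w'^2r^{-1}dr$ would
diverge.

So, given $\eta>0$, there is $\ell$ such that eventually $b>\ell\eps$ and
$\cH(\ell\eps)+F_0\le\eta$. As long as $\cH<0$, the function $u$ cannot vanish, and
\eqref{cH} gives $\cH'\le C(\cH+F_0)+C\eps g$. Since $\eta$ is arbitrary, Gronwall's
lemma shows that $b\to\infty$ and that $y\to1$ locally uniformly in $(0,\infty)$.

Along a subsequence $\phi\to\phi_0\in X_\Lambda$. Then
$T\to T_0:=1-\int_0^rs\phi_0^{2m}ds$ and $(r\phi_0)'=(T_0)_+$. If $T_0(R_0)\ge0$, then
$-\Delta\phi_0=\phi_0^{2m}$ in $B_{R_0}$, so $\phi_0(R_0)=0$, against \eqref{X}. Thus
$T_0(R_0)<0$.
\end{proof}

The next estimate takes the place of the missing embedding. It uses both bounds on $p$.

\begin{prop}\label{apriori}
At every point of $\Sigma$ with $b=\infty$, $T(\infty)<0$ and $\eps$ small,
\[
\int\big(\eps^2|\nabla u|^2+\phi u^2+u^p\big)dx\le C
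\qquad\text{and}\qquad\sup_{r>0}r\phi(r)^2\le C .
\]
\end{prop}

\begin{proof}
Here $u>0$, $\rho<\infty$, and $\phi=\beta/r$ on $[\rho,\infty)$ for some $\beta>0$.

\emph{Step 1: decay.} The constants in this step may depend on the point. On
$[\rho,\infty)$ the function $v:=ru$ solves $\eps^2v''=\beta v/r-r^{2-p}v^{p-1}$. Hence
\[
\mathcal L:=r^{p-2}\Big(\frac{\eps^2}2v'^2-\frac\beta{2r}v^2\Big)+\frac{v^p}p
\quad\text{satisfies}\quad
\mathcal L'=\frac{p-2}2\eps^2r^{p-3}v'^2+\frac{3-p}2\beta r^{p-4}v^2\ge0 .
\]
Suppose that $\mathcal L$ becomes positive. From then on every critical point of $v$ is
a strict maximum, so $v$ is eventually monotone. If its limit is positive or infinite,
then $v''\le-cr^{2-p}$ for large $r$, and $v'\to-\infty$. If its limit is zero, then
$v'\le-cr^{1-p/2}$ for large $r$. Both cases contradict $v>0$. So $\mathcal L\le0$,
which gives $u\le M\phi^m$ and $\eps^2v'^2\le\phi v^2$. Therefore $u=O(r^{-m})$,
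$u'=O(r^{-m-1/2})$ and $|h|+|h'|=O(r^{-2m})$. This justifies all the integrations by
parts below.

\emph{Step 2: the mean of $\cH$ is negative.} Let $A:=\eps^2\int|\nabla u|^2$,
$B:=\int\phi u^2$ and $P:=\int u^p$. Testing the equation with $u$ gives $A+B=P$, and
so $\int H=A-F_0P$. Integrating $(r^3H)'$ gives
$3\int H-2A+\frac14B+\frac12\int\chi u^2=0$. Eliminating $A$ and $B$, we find
\begin{equation}\label{meanH}
\int H\,dx=-\frac{18-7p}{6p}P-\frac23\int\chi u^2dx .
\end{equation}
Now $u^2=h-\delta^2\Delta h$. We have
$\int_{B_\rho}\chi h=\int(x\cdot\nabla\phi+\phi/2)\Delta\phi=0$, and $\chi>0$ outside
$B_\rho$. Also $\chi'=\phi'/2+rh\one_{[0,\rho)}$. Hence
\[
\int\chi u^2\ge\delta^2\int\nabla\chi\cdot\nabla h
=\delta^2\Big(2\pi\rho^3h(\rho)^2-\int_{B_\rho}h^2\Big)
\ge-\delta^2\int u^4\ge-C\delta^2P .
\]
By Lemma \ref{pot}, $|\phi^{2m+1}\cH-H|\le C\eps(\eps^2u'^2+\phi u^2)$. Set
$d\nu:=\phi^{2m+1}dx$. Since $p<18/7$, \eqref{meanH} yields, for small $\eps$,
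\begin{equation}\label{neg}
\int\cH\,d\nu\le-2c_0P,\qquad c_0=c_0(p)>0 .
\end{equation}

\emph{Step 3: localization.} Testing the equation with $\phi^m$, we get
\[
\int y\,d\nu=\int y^{p-1}d\nu+\eps^2\int u\,\Delta\phi^m\,dx .
\]
Here $\Delta\phi^m\le m(m-1)\phi^{m-2}\phi'^2\le C\phi^{m+1}$,
$y^{p-1}\le y/2+Cy^p$ and $\int y^pd\nu=P$. So $\int y\,d\nu\le CP$ for small $\eps$.
Let $\Omega:=\{\cH\le-\eta\}$. Outside $\Omega$ we have
$-\cH\le\min\{\eta,y^2/2\}\le\sqrt\eta\,y$. Fixing $\eta=\eta(p)$ small, we deduce from
\eqref{neg} that
\begin{equation}\label{POmega}
c_0P\le F_0\,\nu(\Omega).
\end{equation}

\emph{Step 4: if $r_0\in\Omega$ and $r_0\ge1$, then $r_0^2\phi(r_0)^{2m-1}\le C$.} Let
$r_1:=\min\{r_0,\rho\}\ge1/M$. Wherever $\cH\le1$, \eqref{cH} gives
$\cH'\ge-C/r-C\eps g$. On $[\rho,\infty)$ it even gives $\cH'\ge-C\eps g$, because there
$\phi'/\phi=-1/r$. Integrating backwards from $r_0$, we find $\theta=\theta(p)\in(0,1)$
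such that, for small $\eps$,
\[
\cH\le-\eta/2\qquad\text{on }[\theta r_1,r_1].
\]
On this interval $y^2\ge\eta$, so $u^2\ge\eta\phi(r_1)^{2m}$. Since $\delta$ is small,
$h\ge c\phi(r_1)^{2m}$ on its middle third. As $T(r_1)\ge0$,
\[
c\,r_1^2\phi(r_1)^{2m}\le T(\theta r_1)-T(r_1)\le\phi(\theta r_1)\le\phi(r_1)/\theta .
\]
This proves the claim at $r_1$. It follows at $r_0$, because $r^2\phi^{2m-1}$ decreases
on $[\rho,\infty)$.

\emph{Conclusion.} By Step 4,
\[
\nu(\Omega)\le C+C\int_1^\infty r^{2-\frac{2(2m+1)}{2m-1}}dr .
\]
The integral converges exactly because $m<5/2$, that is, $p>12/5$. By \eqref{POmega},
$A+B=P\le C$. Finally, $\phi$ is superharmonic, so $Y_\delta*\phi\le\phi$ and
\[
4\pi r\phi(r)^2\le\int|\nabla\phi|^2\le\int\phi h\le B\le C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Fix any small $\eps_0$ and restrict $\Sigma$ to $\eps\in(0,\eps_0]$. We claim that
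$\Sigma$ has a point with
\begin{equation}\label{goal}
b=\infty,\qquad T(\infty)=0,\qquad\int\big(|\nabla u|^2+\phi u^2+u^p\big)dx<\infty .
\end{equation}
Suppose not. Then $\Sigma_-:=\{b=\infty,\ T(\infty)<0\}$ is closed in $\Sigma$. Indeed,
a limit point has $b=\infty$, and it inherits the bounds of Proposition \ref{apriori} by
Fatou's lemma. So it satisfies $T_+(\infty)=\phi(\infty)=0$, while $T(\infty)=0$ has
just been excluded.

By Lemma \ref{thick} and Proposition \ref{apriori}, there is $R$ such that
$T(\infty)<0$ and $\phi(R)\le1/2$ on the closed set
$K_1:=\Sigma_-\cup\{\alpha=\bar\alpha\}$. The set
\[
K_2:=\{T(r)\ge0\text{ for all }r\}\cup\{\phi(R)\ge3/4\}
\]
is closed, is disjoint from $K_1$, and contains $\{\alpha=0\}$. Take a continuous
$f_1:\Sigma\to\R$ equal to $1$ on $K_1$ and to $-1$ on $K_2$.

On $\{f_1=0\}$ we have $b<\infty$ and $\phi(R)<3/4$. By \eqref{Nconst}, $N$ is continuous
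on this set, so it is bounded by an integer $N_0$ on the compact set
$\{f_1=0,\ \eps=\eps_0\}$. By Lemma \ref{many}, there is $\eps_1<\eps_0$ such that
$N>N_0$ on $\{f_1=0,\ \eps=\eps_1\}$. Lemma \ref{top}, with $t=\eps$ and
$f_2:=N_0+\frac12-N$, now gives a point where $N=N_0+\frac12$. This is absurd, and
\eqref{goal} is proved.

By \eqref{newton}, such a point gives a positive solution of \eqref{resc}. The function
$\omega^mu(\eps\sqrt\omega\,\cdot)$ belongs to $\E_r$, and it is a weak solution of
\eqref{P} by Lemma \ref{classical}. It is bounded by $M\omega^m$, which tends to $0$
with $\eps_0$.
\end{proof}

\section{The existence result for $p=18/7$}\label{S6}

Now $m=7/4$ and the leading term of \eqref{meanH} vanishes, so we need another
construction. Replacing $u(x)$ by $u(\eps x)$ turns \eqref{resc} into
\begin{equation}\label{micro}
-\Delta u+\phi u=|u|^{p-2}u,\qquad\phi=\frac\mu{4\pi}\K_d*u^2,\qquad
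\mu:=\eps^2,\quad d:=\delta/\eps,
\end{equation}
where $d\to0$ as $\mu\to0$. Accordingly, in this section \eqref{ivp} and \eqref{H} are
used with $\eps=1$. Direct differentiation shows that
\begin{equation}\label{J}
J:=2r^{9/4}H+\frac74r^{5/4}uu'+\frac{21}{32}r^{1/4}u^2
\quad\text{satisfies}\quad
J(0)=0,\quad J'=r^{5/4}u^2\Big(\chi+\frac{21}{128r^2}\Big).
\end{equation}
Let $U$ be the positive, even, decaying solution of $U''=U-U^{p-1}$ on $\R$, and let
$U_\lambda(t):=\lambda^mU(\sqrt\lambda\,t)$. We fix the positive constants
\[
\fm:=\int_\R U^2dt,\quad
\gamma:=\frac3{4\fm}\int_\R tU^2(t)\int_0^tU^2ds\,dt,\quad
\Theta:=\frac{4\gamma}\fm,\quad c_-:=\frac1{8\fm},\quad c_+:=\frac{1024}\fm .
\]
Note that $\int_\R U_\lambda^2dt=\lambda^3\fm$. Given $n$, write $b:=b_n$ and
$S:=\int_0^br^2u^2dr$. We call $(\alpha,\mu,\phi)$ \emph{admissible} if
\begin{equation}\label{adm}
c_-\le\mu b\le c_+,\qquad\mu S\le\Theta,\qquad\tau\ge3/4\ \text{ on }(0,b).
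\end{equation}
In the next three lemmas the data are admissible, $\mu$ is small, and $v:=r|u|$. All
constants and smallness conditions are independent of $n$, $\alpha$ and $\Lambda$. Away
from the zeros of $u$ we have $v''=(\phi-|u|^{p-2})v$. We begin with the core $[0,b]$.

\begin{lem}\label{core}
As $\mu\to0$,
\begin{gather}
|u'(b)|+\int_{b/2}^br^2u^2dr=O(e^{-b/3}),\qquad b|u'(b)|\ge ce^{-b},\label{c1}\\
\int_0^br^2u'^2dr\le\frac C\mu,\qquad\mu\int_0^bru^2dr\to0,\qquad
\mu S\le C\max\{\alpha,M\}^2\mu^{1/4}.\label{c2}
\end{gather}
\end{lem}

\begin{proof}
On $[0,b]$ we have $\phi\ge3/4$. Let $r_1\in(0,b)$ be a local maximum point of $|u|$,
and let $|u|$ attain its maximum $\kappa$ over $[r_1,b]$ at $r_0$. Then $u'(r_0)=0$ and
$\kappa^{p-2}\ge3/4$. The equation gives
$|u|\ge\kappa-\kappa^{p-1}(r-r_0)^2/2\ge\kappa/2$ for $0\le r-r_0\le\kappa^{1-p/2}$. So
$S\ge cr_0^2\ge cr_1^2$.

Hence, with $r_\mu:=C\mu^{-1/2}$, the function $|u|$ is nonincreasing on $[r_\mu/2,b]$,
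and $u(r_\mu)^2\le CS/r_\mu^3\to0$. It follows that $v''\ge v/4$ on $[r_\mu,b]$. So
$v\le r_\mu e^{-(r-r_\mu)/2}$ there, and $b|u'(b)|\le v(b-1)$ by convexity. This is the
first part of \eqref{c1}.

On the nodal interval ending at $b$, Hardy's inequality gives
\[
\int\big(v'^2+\tfrac34v^2\big)dr\le(\max v)^{p-2}\int r^{2-p}v^2dr
\le(\max v)^{p-2}\int(v^2+4v'^2)\,dr,
\]
where integrals and maxima are taken over that interval. So $\max v\ge c$. Since
$v''\le v$ implies $v\le b|u'(b)|\sinh(b-r)$, the second part of \eqref{c1} follows.

Testing the equation with $u$ and integrating $(r^3H)'$ on $[0,b]$, we get
\[
\int_0^br^2u'^2dr\le\int_0^br^2|u|^pdr,\qquad
\Big(\frac3p-\frac12\Big)\int_0^br^2|u|^pdr\le S+\frac{b^3}2u'(b)^2\le\frac C\mu .
\]
For each fixed $R$, the inequalities of Hardy and H\"older then give
$\int_0^bru^2dr\le C_R\,\mu^{-\frac12-\frac1p}+S/R$. This proves the second claim in
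\eqref{c2}. Finally, $\chi\le-1/4$ on $(0,b)$ and $J(b)\ge0$. So \eqref{J} and Lemma
\ref{ode} give $\int_0^br^{5/4}u^2dr\le C\max\{\alpha,M\}^2$, whence
$S\le C\max\{\alpha,M\}^2b^{3/4}$.
\end{proof}

We turn to the layer. Let $\zeta$ be the first critical point of $v$ after $b$, and let
$\bar r\in(\zeta,\infty]$ be the first point after $\zeta$ at which $u$ or $v'$ vanishes.
Set
\[
\sigma_1:=u^2\one_{[0,b)},\quad\sigma_2:=u^2\one_{[b,\bar r)},\quad
h_i:=Y_d*\sigma_i,\quad T(r):=1-\mu\int_0^rs(h_1+h_2)\,ds .
\]

\begin{lem}\label{layer}
The point $\zeta$ exists and $v''(\zeta)<0$. We have
\begin{equation}\label{env}
|u(r)|\le Ce^{-c\sqrt{|r-\zeta|}}\qquad\text{on }[b,\bar r),
\end{equation}
and $|u(\bar r)|^{p-2}\le\phi(\bar r)/2$ if $\bar r<\infty$. Every sequence with
$\mu\to0$ has a subsequence along which $\limsup\zeta/b\le6$,
$\phi(\zeta)\to\lambda\in[1/8,1]$, $\mu\zeta\to\beta>0$,
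$|u(\zeta+\cdot)|\to U_\lambda$ in $C^2_{\rm loc}(\R)$, and
\begin{equation}\label{Tlim}
T(\zeta+t)\to1-\beta\int_{-\infty}^tU_\lambda^2ds\qquad
\text{for all }t\in\R\cup\{+\infty\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{X}, $\phi\ge1/8$ on $[b,6b]$. As long as $|u|^{p-2}\le\phi/2$ in this interval,
we have $v\le r$ and $v/16\le v''\le v$, and so $v\ge ce^{-b}\sinh((r-b)/4)$ by
\eqref{c1}. This cannot hold up to $r=6b$. Thus there is a first $r_1\in(b,6b)$ with
$|u|^{p-2}=\phi/2$. On $[b,r_1]$ the function $v$ is increasing, and
\[
v\le2v(r_1)e^{-(r_1-r)/4},\qquad v'^2\le v^2+b^2u'(b)^2 .
\]
Since $|H'|\le2(u'^2+u^2)/r$, these bounds and \eqref{c1} give $H(r_1)\to0$. So, along a
subsequence, $|u(r_1+\cdot)|$ converges to a zero energy solution of
$w''=\lambda w-w^{p-1}$ with $w(0)>0$ and $w'(0)>0$, that is, to a translate of
$U_\lambda$. Hence $\zeta=r_1+O(1)$ exists and is nondegenerate. Moreover, for each
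fixed $L$, eventually $\bar r>\zeta+L$ and \eqref{env} holds on $[b,\zeta+L]$.

Put $s:=\zeta+L$, and suppose that $|u|^{p-2}\le\phi/2$ on $[s,r]$, where $r=s+t<\bar r$.
There $v$ is positive and decreasing, and $v''\ge\frac12\phi(r)v$. So
$v(s)\ge v(r)\cosh\big(t\sqrt{\phi(r)/2}\big)$. By \eqref{X}, $\phi(r)\ge c/(1+t)$, and
therefore $|u(r)|\le C|u(s)|e^{-c\sqrt t}$. If $L$ is fixed large enough, this implies
$|u(r)|^{p-2}\le\phi(r)/4$. By continuity, both bounds hold up to $\bar r$.

If $d>0$, then $sh_i(s)$ is the convolution on $\R$ of $e^{-|s|/d}/(2d)$ with the odd
extension of $s\sigma_i(s)$; if $d=0$, it equals $s\sigma_i(s)$. So
$\mu\int_0^\infty sh_1ds\to0$ by \eqref{c2}. By \eqref{env} and $d\to0$, the function
$\mu s_+h_2(s)$, with $s=\zeta+t$, tends to $\beta U_\lambda^2(t)$ in $L^1(\R)$. This
proves \eqref{Tlim}.
\end{proof}

Since $\zeta-b\to\infty$ and $T(\infty)\to1-\beta\lambda^3\fm$, for small $\mu$ we have
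\begin{equation}\label{sides}
T(b)\ge3/4,\qquad T(\infty)>0\ \text{ if }\mu b=c_-,\qquad
T(\infty)<0\ \text{ if }\mu b=c_+ .
\end{equation}
Define $G:=J(b)+\int_b^{\bar r}J'dr$. There are three cases.
\begin{itemize}
\item If $\bar r<\infty$ and $u(\bar r)=0$, then $u'(\bar r)\ne0$ and $G>0$.
\item If $\bar r<\infty$ and $v'(\bar r)=0$, then $v''(\bar r)>0$ and, at $r=\bar r$,
\[
G=r^{9/4}u^2\Big(-\phi+\frac2p|u|^{p-2}-\frac3{32r^2}\Big)<0 .
\]
\item If $\bar r=\infty$, then $|v'(r)|\le v(r-1)$ for large $r$ by convexity, and
$G=0$ by \eqref{env}.
\end{itemize}
So $G=0$ if and only if $\bar r=\infty$. For fixed $n$ and $\Lambda$, the nondegeneracy
just noted shows that $\zeta$ and $\bar r\in(0,\infty]$ depend continuously on the
admissible data. By \eqref{env} and dominated convergence, so do $T$, $T(\infty)$ and $G$.

\begin{lem}\label{balance}
If in addition $\tau=T$ and $T(\infty)=0$, then, as $\mu\to0$,
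\[
\zeta^{-1/4}G=\frac\fm2\,\mu S-\gamma+o(1).
\]
\end{lem}

\begin{proof}
We may argue along a subsequence as in Lemma \ref{layer}. By \eqref{Tlim},
$\phi(\zeta)=\zeta^{-1}\int_0^\zeta T\,ds\to1$. So $\lambda=1$, $\beta=1/\fm$ and
$\chi(\zeta+t)\to\fm^{-1}\int_0^tU^2ds$, while $|\chi|\le1$. For $r\ge b$,
\[
r^{-3/4}=\zeta^{-3/4}-\tfrac34\zeta^{-7/4}(r-\zeta)+O\big(\zeta^{-11/4}(r-\zeta)^2\big).
\]
Hence \eqref{J}, \eqref{c1} and \eqref{env} give
\begin{equation}\label{Gexp}
\zeta^{-1/4}G=\frac1\zeta\int_b^{\bar r}r^2\chi u^2dr-\gamma+o(1).
\end{equation}
By \eqref{newton}, $\phi=\phi_1+\phi_2$ with $\phi_i:=\frac\mu{4\pi}\K_d*\sigma_i$. We
split $\chi=\chi_1+\chi_2$ accordingly. Symmetrizing in $x$ and $y$, we obtain
\[
\int\chi_2\sigma_2\,dx=-\frac\mu{8\pi d}\iint e^{-|x-y|/d}\sigma_2(x)\sigma_2(y)\,dx\,dy
=O\big(\mu d^2\|\sigma_2\|_2^2\big)=o(\zeta),
\]
and this integral is zero if $d=0$.

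For the core, we have $\int_0^\infty s^2h_1ds=S$. Also $\int_b^\infty s^2h_1ds\to0$, by
\eqref{c1} and the exponential decay of $Y_d$. By Newton's theorem, uniformly for
$r\ge b$, we get $r\phi_1=\mu(S+o(1))$ and $r(r\phi_1)'=o(\mu)$. Thus
$\chi_1=\mu(S+o(1))/(2r)$, and its contribution to \eqref{Gexp} is
$\frac\fm2\mu S+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Fix $\mu_0<\min\{1,c_-\}$ so small that everything above applies for $\mu\le\mu_0$, with
the error in Lemma \ref{balance} smaller than $\gamma/2$ in absolute value.

Consider admissible data with $\mu=\mu_0$. On each of the $n$ nodal domains of $u$ in
$B_b$, the integral of $|\nabla u|^2$ is at most that of $|u|^p$. Since
$b\le c_+/\mu_0$, the Sobolev inequality bounds it below by a positive constant
depending only on $\mu_0$. So \eqref{c2} bounds $n$ by some $n_0=n_0(\mu_0)$. We fix any
$n>n_0$. Then no data with $\mu=\mu_0$ are admissible.

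As $\alpha\to\infty$, the function $u(\alpha^{1-p/2}\,\cdot)/\alpha$ tends to the
function in \eqref{EF} with $s=p-1$, uniformly with respect to $0\le\phi\le1$. So we can
fix $\bar\alpha\ge M$ such that $b\le1$ whenever $\alpha=\bar\alpha$. Put
$\Lambda:=\bar\alpha^2$. By \eqref{c2}, we can choose $\mu_1<\mu_0$ such that
$\fm\mu S<\gamma$ for all admissible data with $\mu=\mu_1$ and $\alpha\le\bar\alpha$.

Let $Q:=[0,\bar\alpha]\times[\mu_1,\mu_0]$, and let $\cD\subset Q\times X_\Lambda$ be
the closed set of admissible data. By Dugundji's theorem, the continuous map
$\cD\to X_\Lambda$ given by $r^{-1}\int_0^rT_+ds$ extends to a continuous map
$Q\times X_\Lambda\to X_\Lambda$. Write the extension as $r^{-1}\int_0^r\tilde\tau\,ds$,
and set
\[
\cT(\alpha,\mu,\phi)(r):=\frac1r\int_0^r\max\big\{\tilde\tau,\tfrac34\one_{[0,b)}\big\}\,ds .
\]
This is a continuous map into $X_\Lambda$. Every point of its fixed point set $\Sigma$
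satisfies the last condition in \eqref{adm}. On $\Sigma\cap\cD$ we have $\tau=T_+$, by
\eqref{sides}.

By \eqref{sides} and Tietze's theorem, there is a continuous $f_1:\Sigma\to\R$ which
equals $T(\infty)$ on $\Sigma\cap\cD$, is positive where $\mu b\le c_-$, and is negative
where $\mu b\ge c_+$. In particular $f_1<0$ for $\alpha=0$ and $f_1>0$ for
$\alpha=\bar\alpha$.

On $\{f_1=0\}$ we have $c_-<\mu b<c_+$, so $S$ is continuous there. The part of this set
where $\mu S\le\Theta$ lies in $\cD$, and Lemma \ref{balance} applies to it. On this
part we put $f_2:=G$. It is positive where $\mu S=\Theta$, so it has a continuous
extension to $\{f_1=0\}$ which is positive where $\mu S\ge\Theta$. Then $f_2>0$ for
$\mu=\mu_0$, by the choice of $n$. The last estimate in \eqref{c2} was proved without
using $\mu S\le\Theta$. So the bound $\fm\mu S<\gamma$ holds at every point of
$\{f_1=0\}$ with $\mu=\mu_1$, and Lemma \ref{balance} gives $f_2<0$ there.

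Lemma \ref{top} now provides a point of $\Sigma\cap\cD$ with $T(\infty)=0$ and $G=0$,
that is, with $\bar r=\infty$. By \eqref{newton}, $u$ solves \eqref{micro}. It has
exactly $n$ zeros, and $u,u'$ decay faster than any power. After rescaling, Lemma
\ref{classical} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Use Theorem \ref{T2} for $p\le18/7$, and Propositions \ref{small} and \ref{large},
together with Lemma \ref{shell}, for $p>18/7$.
\end{proof}

\section{The nonexistence result}\label{S7}

Let $a=1$ and $p\in(2,12/5]$, and let $u\in\E$ be a nontrivial weak solution. Put
$\phi:=\phi_u$ and $h:=Y_1*u^2$, so that $-\Delta\phi=4\pi h$. Since
$\phi\in L^6(\RT)\cap L^\infty(\RT)$ and $|\nabla\K_1|\le\K_1$, the function $\phi$ is
$C^1$, Lipschitz, and vanishes at infinity. As $u\in L^6(\RT)$, local elliptic estimates
show that $u$ is $C^2$ and vanishes at infinity. We bound $q^2\|\phi\|_\infty$ from
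both sides.

\begin{lem}\label{below}
We have $q^2\|\phi\|_\infty\ge3/2$.
\end{lem}

\begin{proof}
We first derive the Pohozaev identity (compare \cite{DS19,PY}). Test the equation with
$X\cdot\nabla u$, where $X(x):=\eta(x/R)x$ and $\eta\in C_c^\infty(\RT)$ equals $1$ near
$0$. In
\[
\int(X\cdot\nabla\phi)u^2=\frac12\iint\big(X(x)-X(y)\big)\cdot\nabla\K_1(x-y)\,u^2(x)u^2(y)\,dx\,dy
\]
the kernel is bounded by $C\K_1(x-y)$, uniformly in $R$. So this term tends to
$\frac12(W(u)-V(u))$ as $R\to\infty$, and we obtain
\[
\frac12\|\nabla u\|_2^2+\frac{q^2}4\big(5V(u)+W(u)\big)=\frac3p\|u\|_p^p .
\]
Since $\|u\|_p^p=\|\nabla u\|_2^2+q^2V(u)$ and $3/p\ge5/4$, it follows that
$3\|\nabla u\|_2^2\le q^2W(u)$.

Next, $e^{-|x|}=8\pi Y_1*Y_1$ and $h-\Delta h=u^2\in L^2(\RT)$, so
$W(u)=8\pi\|h\|_2^2\le8\pi\int hu^2$. Expanding
$\int|\nabla\varphi-\varphi\nabla\phi/\phi|^2\ge0$ gives
$\int(-\Delta\phi/\phi)\varphi^2\le\|\nabla\varphi\|_2^2$ for test functions $\varphi$,
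and then for $\varphi=u$ by density and Fatou's lemma. Therefore
$W(u)\le2\|\phi\|_\infty\|\nabla u\|_2^2$, and the claim follows.
\end{proof}

\begin{lem}\label{above}
There is $C=C(p)$ such that, if $q^2>C$, then
$q^2\|\phi\|_\infty\le C|q|^{-(p-2)/(3-p)}$.
\end{lem}

\begin{proof}
Let $\kappa:=\|u\|_\infty=|u(x_0)|$ and $\ell:=\kappa^{1-p/2}$. The equation at $x_0$
gives $q^2\phi(x_0)\le\kappa^{p-2}$. Since $-\Delta|u|\le\kappa^{p-1}$, the mean of $|u|$
over the ball of center $x_0$ and radius $\ell$ is at least $\kappa/2$. Hence
\[
c\,q^2\kappa^2\frac{\ell^3}{1+\ell}\le q^2\phi(x_0)\le\kappa^{p-2}.
\]
If $\kappa\ge1$, this gives $q^2\le C\kappa^{(5p-14)/2}\le C$. So, for large $|q|$, we
have $\kappa<1$ and $q^2\kappa^{6-2p}\le C$.

Consider $w:=\phi+4\pi h+4\pi\kappa^{2-p}u^2$. We have $-\Delta(\phi+4\pi h)=4\pi u^2$
and $\Delta u^2\ge2(q^2\phi-\kappa^{p-2})u^2$. So $w$ is subharmonic in the bounded open
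set $\{q^2\phi>2\kappa^{p-2}\}$. By the maximum principle,
\[
q^2\|\phi\|_\infty\le2\kappa^{p-2}+4\pi q^2(\kappa^2+\kappa^{4-p})
\le C\kappa^{p-2}\le C|q|^{-(p-2)/(3-p)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $a=1$, Lemmas \ref{below} and \ref{above} are incompatible when $q^2$ exceeds a
constant $C_p$. The general case follows from the scaling in Section \ref{S2}.
\end{proof}

\end{document}
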